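\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{Spectral gap at all temperatures for the $\varphi^4_2$ and $\varphi^4_3$ measures\\ in a field gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the continuum $\varphi^4_2$ and $\varphi^4_3$ measures in an external field that increases in one
direction at rate at least $g$, where $g>0$ is arbitrarily small. We prove that the spectral gap is at least
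a constant times $g$, uniformly in the volume. No condition is imposed on the coupling constant or the mass,
so the result covers the critical point and the whole two-phase region.

The proof trades a change of the field for a translation, and controls translations by the dynamics.
It combines stochastic localisation and the Ding--Song--Sun inequalities with two new estimates: a smoothing
estimate for covariances in arbitrary external fields, and a contraction estimate at large fields derived from
the Lee--Yang theorem.
\end{abstract}

\section{The $\varphi^4_d$ measure in a field gradient}

Fix $d\in\{2,3\}$, $\lambda>0$ and $\mu\in\R$. For $\epsilon=2^{-J}$ and $L$ a positive multiple of $8$, let
$\Lambda=(\epsilon\Z/L\Z)^d$. We write $\int f=\epsilon^d\sum_{x\in\Lambda}f(x)$, and use this integral to define
the norms $\|\cdot\|_p$, the convolution $\star$, and the pairing $(f,f')=f(f')=\int ff'$.
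Points are written $x=(x_1,x_\perp)$. Given a bounded set $U\subset\R^{d-1}$ and $L$ large, let
$\Omega=\{x\in\Lambda:x_\perp\in U\}$. Fields $\varphi\in\R^\Omega$ are extended by $0$ to $\Lambda$.

The external field is a function $h:\R^d\to\R$ such that, for some $g\in(0,1]$,
\begin{equation}\label{e:h}
  g\leq \frac{\partial h}{\partial x_1}\leq 1 .
\end{equation}
Its dependence on $x_\perp$ is arbitrary. The main example is $h(x)=gx_1$, which in the liquid--vapour
interpretation of the model is a weak gravitational potential. To place $h$ on the torus, let $t_L$ be the
$L$-periodic triangular wave with slopes $\pm1$ and $t_L(r)=r$ for $|r|\leq L/4$, and set
$h_L(x)=h(t_L(x_1),x_\perp)\one_\Omega(x)$. We study the probability measure
\begin{equation}\label{e:nu}
  \nu^{\epsilon,L,U}(d\varphi)\propto
  \exp\Big[-\int\Big(\frac12\varphi(-\Delta^\epsilon\varphi)+\frac\lambda4\varphi^4
  +\frac{\mu+a^\epsilon}{2}\varphi^2-h_L\varphi\Big)\Big]\,d\varphi
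\end{equation}
on $\R^\Omega$. Here $\Delta^\epsilon$ is the nearest neighbour Laplacian on $\Lambda$. With
$\Gamma_\sigma$ the convolution kernel of $(-\Delta^\epsilon+1+\sigma)^{-1}$, the counterterm is the usual one,
\begin{equation}\label{e:counter}
  a^\epsilon=-3\lambda\Gamma_0(0)+6\lambda^2\|\Gamma_0\|_3^3 .
\end{equation}
The measure \eqref{e:nu} is reversible for the stochastic quantisation equation
\begin{equation}\label{e:SDE}
  d\varphi_t=\big(\Delta^\epsilon\varphi_t-\lambda\varphi_t^3-(\mu+a^\epsilon)\varphi_t+h_L\big)\,dt+\sqrt2\,dW_t
\end{equation}
on $\Omega$, whose Dirichlet form is
\begin{equation}
  \cE(F)=\E\|\nabla F\|_2^2,\qquad \nabla F(x)=\epsilon^{-d}\frac{\partial F}{\partial\varphi_x}.
\end{equation}
The spectral gap is the largest $\gamma$ for which $\gamma\var(F)\leq\cE(F)$ for all $F$. In the continuum
limit this inequality is tested on cylinder functions $F=f(\varphi(\psi_1),\dots,\varphi(\psi_k))$, with
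$f\in C^1_b(\R^k)$ and $\psi_i\in C_c^\infty(\R^d)$.

Without external field, Bauerschmidt and Dagallier \cite{BD} proved a log-Sobolev inequality, and hence a
spectral gap, uniformly in $\epsilon$ and in the volume, for every $\mu$ above the critical value $\mu_c(\lambda)$.
Ergodicity of the infinite volume dynamics in that phase was obtained in \cite{BDW} for $d=2$ and in \cite{Erg}
for $d=3$; see also \cite{DHYZ} for weak coupling. For $\mu\leq\mu_c(\lambda)$ there is no uniform gap, and at low
temperature the gap on the torus is exponentially small in $L^{d-1}$ \cite{CGW}. Lower bounds in the two-phase
region are difficult even on the lattice. For the planar Ising model with plus boundary condition, polynomial mixing
was proved only recently by Ganguly and Gheissari \cite{GG}, by a reduction to Dobrushin boundary conditions.
We know of no earlier volume-uniform spectral gap for the $\varphi^4_d$ measures in the presence of an
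interface or of a critical region.

Our main result is that an arbitrarily weak field gradient produces such a gap, at every point of the phase
diagram, and that the gap is at least linear in the gradient.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $\lambda>0$ and $\mu\in\R$. There is $C=C(d,\lambda,\mu)<\infty$ such that the following holds
for every $g\in(0,1]$.

(i) For every $h$ satisfying \eqref{e:h}, every bounded $U$, and every cylinder function $F$, under
$\nu^{\epsilon,L,U}$,
\begin{equation}\label{e:main}
  \limsup_{\epsilon\to0}\,\limsup_{L\to\infty}\Big[\var(F)-\frac Cg\,\cE(F)\Big]\leq0 .
\end{equation}

(ii) Let $h(x)=gx_1$. The measures $\nu^{\epsilon,L,U}$, for small $\epsilon$, form a tight family on
$\mathcal S'(\R^d)$. Let $\nu$ be any limit point as $L\to\infty$, then $\epsilon\to0$, and then
$U\uparrow\R^{d-1}$ (or with $U$ fixed). Then all cylinder functions satisfy
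\begin{equation}\label{e:main2}
  \var_\nu(F)\leq\frac Cg\,\E_\nu\|\nabla F\|_{L^2(\R^d)}^2 .
\end{equation}
\end{theorem}

The term $gx_1\varphi$ is linear in $\varphi$ and adds no convexity. Moreover, for small $g$ the field is almost
constant on large scales. When $\mu<\mu_c(\lambda)$ one therefore expects thick layers of the two phases, each close
to coexistence, separated by a fluctuating interface. A homogeneous system in a field of size $g$ has a nucleation
barrier of order $g^{-(d-1)}$. Theorem~\ref{thm:main} shows that no such barrier enters the gap in a gradient.
Its proof uses no information about the phases or the interface.

The linear dependence on $g$ should be optimal for $\mu<\mu_c(\lambda)$, since displacing the interface by $z$
costs an energy of order $gz^2$ per unit area. We do not prove the matching upper bound. Nor do we prove a
log-Sobolev inequality, or a gap for the homogeneous pure phases. The limit $\epsilon\to0$ is needed: on a fixed
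three-dimensional lattice at low temperature the interface is pinned, and a linear bound is expected to fail.

The mechanism is easiest to see formally. For $h=gx_1$, translating $\varphi$ in the first direction has the same
effect as adding a constant to $h$. This gives the sum rule
\begin{equation}\label{e:heur}
  g\,\cov\Big(F,\int\varphi\Big)=\E\int\nabla F\,\frac{\partial\varphi}{\partial x_1},
\end{equation}
familiar for linear $F$ from the theory of fluid interfaces \cite{LMB,Wer}. Suppose that
$\partial\varphi/\partial x_1$ were bounded by $C$. For increasing $F$, the right-hand side would then be at most
$C\,\E\int\nabla F=C\,\cE(F,\int\varphi)$. The slowest mode of a monotone dynamics can be taken increasing, and
inserting it would give $g\leq C\gamma$. In reality $\partial\varphi/\partial x_1$ is a distribution of regularity
below $-d/2$. Even after smoothing it is unbounded, and a slow mode could live on the rare event that it is large.
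Most of the paper deals with these two difficulties.

The proof has four parts. In Section~\ref{sec:criterion} we replace \eqref{e:SDE} by the proximal sampler of
\cite{LST}, which is built from stochastic localisation \cite{Eld,CE} or, equivalently, from the Polchinski flow
\cite{BBD}. We reduce the gap to an inequality for the magnetisation, in the spirit of Holley's work on attractive
systems \cite{Hol}. The control of small scales by the Ding--Song--Sun inequality \cite{DSS} and the skeleton
inequalities \cite{BFS1,BFS2} is taken from \cite{BD}. Section~\ref{sec:contraction} proves the contraction
estimate, which deals with rare events. Section~\ref{sec:regularity} proves the smoothing estimate, which deals with
roughness. Section~\ref{sec:proof} makes \eqref{e:heur} rigorous. Along the way, Corollary~\ref{cor:stationary}
bounds the two-point function uniformly in $\epsilon$ for all $\lambda$ and $\mu$. Bounds at all couplings are known
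by analytic methods, see for instance \cite{GH}. Here they follow from correlation inequalities and the
weak coupling estimates of \cite{BFS2,BD}.

\section{Criterion for the spectral gap}\label{sec:criterion}

From now on we write $h$ for $h_L$ and $\nu$ for \eqref{e:nu}, and $Q_R=[-R,R]^d$. Constants $c,C>0$ depend only on
$d,\lambda,\mu$, and $\epsilon$ is smaller than such a constant. Sections~\ref{sec:criterion}--\ref{sec:regularity}
also apply to $\Omega=\Lambda$ and $h=0$.

\subsection{Correlation inequalities}

For $\sigma\geq0$ and $y\in\R^\Lambda$, let $\avg{\cdot}_{\sigma,y}$ be the expectation of \eqref{e:nu} with
$(\mu,h)$ replaced by $(\mu+\sigma,y)$, and let $\avg{\cdot\,;\cdot}_{\sigma,y}$ be the covariance. A superscript
$\Lambda$ indicates that $\Omega$ is replaced by $\Lambda$. Set
\begin{equation}
  S_\sigma(x)=\avg{\varphi_0\varphi_x}^\Lambda_{\sigma,0},\qquad \chi_\sigma=\|S_\sigma\|_1 .
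\end{equation}
These measures satisfy the FKG, Griffiths, GHS and Lebowitz inequalities and the Lee--Yang theorem \cite{SG}.
The next statement is \cite[Theorem~1.1, Corollary~1.3 and Remark~1.5]{DSS}, combined with the Griffiths inequality
to pass from $\Omega$ to $\Lambda$.

\begin{proposition}[Ding--Song--Sun]
For all $\sigma\geq0$, $y\in\R^\Lambda$ and $w\in[0,\infty)^\Lambda$,
\begin{gather}
  0\leq\avg{\varphi_x;\varphi_z}_{\sigma,y}\leq\avg{\varphi_x\varphi_z}_{\sigma,0}\leq S_\sigma(x-z),\label{e:DSS1}\\
  \avg{\varphi_x}_{\sigma,y+w}-\avg{\varphi_x}_{\sigma,y-w}\leq2\avg{\varphi_x}^\Lambda_{\sigma,w}.\label{e:DSS2}
\end{gather}
\end{proposition}

Integrating \eqref{e:DSS1} twice in the field shows that, for every $\psi$,
\begin{equation}\label{e:subG}
  \log\big\langle e^{\varphi(\psi)-\avg{\varphi(\psi)}_{\sigma,y}}\big\rangle_{\sigma,y}
  \leq\tfrac12\big(|\psi|,S_\sigma\star|\psi|\big).
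\end{equation}
Call $F:\R^\Omega\to\R$ \emph{admissible with bound} $\beta\in[0,\infty)^\Lambda$ if it is smooth and
$0\leq\nabla F\leq\beta$. Then $F$ and $\varphi(\beta)-F$ are increasing, so the FKG inequality and \eqref{e:DSS1} give
\begin{equation}\label{e:adm}
  0\leq\avg{F;\varphi_x}_{\sigma,y}\leq(S_\sigma\star\beta)(x),\qquad
  \avg{F;F}_{\sigma,y}\leq(\beta,S_\sigma\star\beta).
\end{equation}

The facts we need about $S_\sigma$ are collected in the following lemma. Item (i) is from \cite{BD}, and the others are
deduced in Appendix~\ref{app}. Let $\eta_\sigma=\log\sigma$ if $d=2$ and $\eta_\sigma=\sqrt\sigma$ if $d=3$, and let
$\exp_\star$ be the convolution exponential. A function is called \emph{tight} if its $L^1$ norm outside $Q_R$ tends
to $0$ as $R\to\infty$, uniformly in $\epsilon$ and $L$.

\begin{lemma}\label{lem:S}
There are constants $s_0,C_0$ such that, for $\sigma\geq t\geq s_0$ and uniformly in $\epsilon,L$:

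(i) $\|S_\sigma-\Gamma_\sigma\|_\infty\leq C$, and $\sigma\|S_\sigma-\Gamma_\sigma\|_1\to0$ as $\sigma\to\infty$.
In particular $\|S_\sigma\|_2^2\leq C\sigma^{-1/2}$ and $\|S_\sigma\|_{5/2}\leq C$.

(ii) $\sigma\chi_\sigma\leq1+C\eta_\sigma/\sigma\leq2$, and $\exp(\int_t^\sigma\chi_r\,dr)\leq C_0\sigma/t$.

(iii) The kernel $k_t=\lim_{\sigma\to\infty}\sigma^{-1}\exp_\star(\int_t^\sigma S_r\,dr)$ exists and
$\|k_t\|_1\leq C_0/t$. The kernels $S_t$ and $k_t$ are tight.
\end{lemma}

\subsection{The proximal sampler}

Let $s\geq s_0$ be a large constant, to be fixed in Section~\ref{sec:contraction}. Abbreviate
\begin{equation}
  \avg{\cdot}_y=\avg{\cdot}_{s,y},\qquad S=S_s,\qquad M(y)(x)=\avg{\varphi_x}_y .
\end{equation}
Let $B$ be white noise of intensity $s$, so that the $B_x$ are independent centred Gaussian variables of variance
$s\epsilon^{-d}$. For $\varphi\sim\nu$ independent of $B$, set
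\begin{equation}\label{e:Y}
  Y=h+s\varphi+B .
\end{equation}
By Bayes' formula, the law of $\varphi$ given $Y$ is $\avg{\cdot}_Y$. The operator $PF=\E[\avg{F}_Y\,|\,\varphi]$ is
self-adjoint on $L^2(\nu)$, has spectrum in $[0,1]$, and preserves increasing functions.

The first inequality of the next lemma is also the source of all the regularity obtained in
Section~\ref{sec:regularity}.

\begin{lemma}\label{lem:onesided}
(i) Let $F$ be admissible and $y\in\R^\Lambda$. Set $u(x)=\avg{F;\varphi_x}_y$ and $v=\avg{\nabla F}_y$. Then, for
$\sigma\geq s$,
\begin{equation}\label{e:onesided}
  0\leq u\leq k_\sigma\star v+(\sigma-s)S_\sigma\star u,\qquad\text{and in particular}\quad u\leq k_s\star v .
\end{equation}
(ii) For $F\in C^1_b$ and all $y$, one has $\avg{F;F}_y\leq(C_0/s)\avg{\|\nabla F\|_2^2}_y$.
\end{lemma}

\begin{proof}
Let $\varphi\sim\avg{\cdot}_y$ and $y_\sigma=y+(\sigma-s)\varphi+W_{\sigma-s}$, where $W$ is an independent Brownian
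motion on $L^2(\Lambda)$. Given $(y_r)_{r\leq\sigma}$, the law of $\varphi$ is $\avg{\cdot}_{\sigma,y_\sigma}$.

(i) Let $u_\sigma(x)=\E\avg{F;\varphi_x}_{\sigma,y_\sigma}$, so that $u_s=u$ and
\[
  u(x)=u_\sigma(x)+\cov\big(\avg{F}_{\sigma,y_\sigma},\avg{\varphi_x}_{\sigma,y_\sigma}\big).
\]
The field $y_\sigma$ is positively associated. The function $z\mapsto\avg{F}_{\sigma,z}$ is increasing, and by
\eqref{e:DSS1} so is $z\mapsto(S_\sigma\star z)(x)-\avg{\varphi_x}_{\sigma,z}$. The last covariance is therefore at most
$\cov(F,(S_\sigma\star y_\sigma)(x))=(\sigma-s)(S_\sigma\star u)(x)$. Applying this argument from time $t$ and
averaging over $y_t$, we get
\begin{equation}\label{e:ut}
  u_t\leq u_\sigma+(\sigma-t)S_\sigma\star u_t,\qquad s\leq t\leq\sigma .
\end{equation}
Thus $-\partial_\sigma u_\sigma\leq S_\sigma\star u_\sigma$, and hence
$u_t\leq\exp_\star(\int_t^\sigma S_r\,dr)\star u_\sigma$. If $H_0$ is the action in \eqref{e:nu} with $h=0$,
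integration by parts gives, for $x\in\Omega$,
\[
  \sigma u_\sigma(x)=v(x)-\E\avg{F;\nabla H_0(x)}_{\sigma,y_\sigma}.
\]
The last term tends to $0$ as $\sigma\to\infty$, because $y_\sigma/\sigma\to\varphi$. Therefore $u_t\leq k_t\star v$
for all $t\geq s$. Together with \eqref{e:ut} at $t=s$, this is \eqref{e:onesided}.

(ii) This is the variance form of the argument of \cite{BD,CE}. Let $V_\sigma=\E\avg{F;F}_{\sigma,y_\sigma}$.
By \eqref{e:DSS1}, the covariance operator of $\avg{\cdot}_{\sigma,z}$ has norm at most $\chi_\sigma$ for every $z$.
It\^o's formula and the Cauchy--Schwarz inequality then give
$-\partial_\sigma V_\sigma=\E\|\avg{F;\varphi}_{\sigma,y_\sigma}\|_2^2\leq\chi_\sigma V_\sigma$.
Hence $V_s\leq(C_0/s)\sigma V_\sigma$. At fixed $\epsilon$, the Brascamp--Lieb inequality shows that
$\limsup_{\sigma\to\infty}\sigma V_\sigma\leq\avg{\|\nabla F\|_2^2}_y$.
\end{proof}

Fix $R_0\geq1$, and define
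\begin{equation}
  F_n=P^n\varphi(\one_{Q_{R_0}}),\qquad u_n(y)=\avg{F_n;\varphi}_y,\qquad v_n(y)=\avg{\nabla F_n}_y,\qquad
  Z_n=\E\int\nabla F_n .
\end{equation}
Since $u_n$ is the gradient of $y\mapsto\avg{F_n}_y$,
\begin{equation}\label{e:gradFn}
  \nabla F_{n+1}(\varphi)=s\,\E[u_n(Y)\,|\,\varphi].
\end{equation}
By \eqref{e:onesided}, $F_n$ is admissible with the tight bound $\beta_n=(sk_s)^{\star n}\star\one_{Q_{R_0}}$,
and $Z_{n+1}\leq C_0Z_n$.

\begin{theorem}\label{thm:criterion}
Consider a sequence of measures of the form \eqref{e:nu}, with $g$ and $R_0$ fixed. Suppose that each comes with
numbers $A_n\geq0$, that $A_0$ is bounded along the sequence, and that for all $n,R\geq1$,
\begin{gather}
  A_n\leq\tfrac12A_{n-1}+C_1Z_{n-1},\label{e:critA}\\
  g\,\cov\big(F_{n+1},\varphi(\one_{Q_R})\big)\leq C_1(A_{n-1}+Z_{n-1})+o(1).\label{e:critB}
\end{gather}
Then every cylinder function with $|\nabla F|\leq\one_{Q_{R_0}}$ satisfies $\var(F)\leq(C/g)\cE(F)+o(1)$, where $C$
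depends only on $C_0,C_1,s$.
\end{theorem}

\begin{proof}
Let $\varrho$ be the spectral measure of $F-\E F$ for $P$. By passing to subsequences, we may assume that all $Z_n$ and
$A_n$, and also $\varrho$ and $\cE(F)$, converge. We use the same symbols for the limits.

Before the limit, for every $m$,
\[
  \cov(F_m,\varphi(\one_{Q_R}))-\cov(F_{m+1},\varphi(\one_{Q_R}))=\E\int_{Q_R}u_m(Y)
  \geq\frac1s\Big(Z_{m+1}-\int_{Q_R^c}\beta_{m+1}\Big),
\]
and both covariances are nonnegative. Sum over finitely many $m\geq n+2$ and use \eqref{e:critB}. Pass to the limit
along the sequence, and then let $R\to\infty$. With $T_n=\sum_{m\geq n}Z_m$, the result is
\begin{equation}\label{e:tail}
  g\,T_{n+3}\leq sC_1(A_n+Z_n),\qquad n\geq0 .
\end{equation}
In particular $T_0<\infty$. Let $\rho=1+c_1g$ with $c_1\leq1/2$, and let $X_N=\sum_{n\leq N}\rho^n(A_n+Z_n)$.
Iterating \eqref{e:critA} gives $X_N\leq4A_0+C_2\sum_{m\leq N}\rho^mZ_m$, where $C_2$ depends only on $C_1$.
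Since $\rho^m\leq4+4(\rho-1)\sum_{n=0}^{m-3}\rho^n$, the bound \eqref{e:tail} gives
\[
  \sum_{m\leq N}\rho^mZ_m\leq4T_0+4c_1g\sum_{n\leq N}\rho^nT_{n+3}\leq4T_0+4c_1sC_1X_N .
\]
Choose $c_1\leq1/(8sC_1C_2)$. Then $X_N$ is bounded in $N$, so $A_n+Z_n=O(\rho^{-n})$.

The functions $F_0\pm F$ are increasing, so $\cov(F_0+F,P^n(F_0-F))\geq0$. By self-adjointness this says that
$\cov(F,P^nF)\leq\cov(F_0,F_n)$. By \eqref{e:critB} with $R=R_0$, the $n$-th moment of the limit $\varrho$ is
therefore $O(\rho^{-n})$, and $\varrho$ is supported in $[0,1/\rho]$. Finally,
$\cov(F,(1-P)F)=\E\avg{F;F}_Y\leq(C_0/s)\cE(F)$ by Lemma~\ref{lem:onesided}(ii). Hence
\[
  \lim\var(F)=\varrho([0,1])\leq\frac{\rho}{\rho-1}\int_0^1(1-t)\,\varrho(dt)\leq\frac{2C_0}{c_1sg}\,\cE(F).\qedhere
\]
\end{proof}

\section{Contraction at large fields}\label{sec:contraction}

By \eqref{e:DSS1}, the map $w\mapsto M(y+sw)$ has Lipschitz constant at most $s\chi_s$ in the supremum norm. This
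constant can be slightly larger than $1$. We now show that the map nevertheless contracts large increments.
Let $\bar M(w)=\avg{\varphi}^\Lambda_{s,w}$, and let $m(H)$ be the value of $\bar M$ in the constant field $H$.

\begin{proposition}\label{prop:sublinear}
If $s$ is a sufficiently large constant, there is $\theta<1$ such that $s\,m(H)\leq\theta H+C$ for all $H\geq0$,
uniformly in $\epsilon$ and $L$.
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ do not depend on $s$, until $s$ is fixed at the end. Tile $\Lambda$ by translates of a
lattice cube $Q$ whose side is a power of $2$ in $[s^{-1/2},2s^{-1/2})$. Let $X=\varphi(\one_Q)$ under
$\avg{\cdot}^\Lambda_{s,0}$. By the Lee--Yang theorem and Hadamard's factorisation \cite{New},
\[
  \avg{e^{HX}}=e^{bH^2/2}\prod_i\Big(1+\frac{H^2}{t_i^2}\Big),\qquad b\geq0,\quad t_i>0 .
\]
The variance of $X$ is $V=b+2\sum t_i^{-2}\leq\chi_s|Q|$. Its fourth cumulant is $-12\omega$, where
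$\omega=\sum t_i^{-4}$.

We first bound $\omega$ from below. The second order skeleton inequality \cite{BFS1,BFS2} states that the connected
four-point function at $x^1,\dots,x^4$ is at most
\[
  -6\lambda\int\prod_{i=1}^4S(x^i-z)\,dz+C\lambda^2\sum_{\{ij|kl\}}\iint S(x^i-z)S(x^j-z)S(z-z')^2S(x^k-z')S(x^l-z')\,dz\,dz',
\]
where the sum runs over the three pairings. Integrate over $Q^4$ and use Young's inequality to get
\[
  12\omega\geq\big(6\lambda-C\lambda^2\|S\|_2^2\big)\|S\star\one_Q\|_4^4 .
\]
For large $s$, Lemma~\ref{lem:S}(i) makes the bracket at least $\lambda$. Since
$(\one_Q,\Gamma_s\star\one_Q)\geq c|Q|/s$, it also gives $(\one_Q,S\star\one_Q)\geq c|Q|/s$. By H\"older's inequality,
\begin{equation}\label{e:omega}
  \omega\geq c|Q|s^{-4}.
\end{equation}

Let $H^2\geq V/\omega$. Then $\sum_{t_i>H}t_i^{-4}\leq V/(2H^2)\leq\omega/2$, and so
$\sum_{t_i\leq H}t_i^{-2}\geq\sqrt{\omega/2}$. Consequently
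\[
  \int_Q\bar M(H\one_Q)=VH-H\sum_i\frac{2H^2}{t_i^2(t_i^2+H^2)}\leq H\big(V-\sqrt{\omega/2}\big).
\]
Outside $Q$ we use $\bar M(H\one_Q)\leq HS\star\one_Q$. This gives
$\int\bar M(H\one_Q)\leq H(\chi_s|Q|-\sqrt{\omega/2})$. By the GHS inequality, $\bar M$ is subadditive on
nonnegative fields. Summing over the tiles, and using \eqref{e:omega} and Lemma~\ref{lem:S}(ii), we find
\[
  \frac{s\,m(H)}{H}\leq s\chi_s-\frac{s\sqrt{\omega/2}}{|Q|}\leq1+C\frac{\eta_s}{s}-c\,s^{d/4-1}.
\]
For $d=3$ the last two terms have orders $s^{-1/2}$ and $s^{-1/4}$. For $d=2$ they have orders $s^{-1}\log s$ and
$s^{-1/2}$. In both cases the right-hand side is some $\theta<1$ once $s$ is large. For this $s$ the ratio $V/\omega$
is bounded, and for $H^2<V/\omega$ it suffices to use $m(H)\leq\chi_sH$.
\end{proof}

\begin{corollary}\label{cor:contraction}
Let $p=S/\chi_s$. For all $q\geq1$ and $y,w\in\R^\Lambda$, pointwise on $\Lambda$,
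\begin{equation}\label{e:contraction}
  |M(y+sw)-M(y)|\leq\Big(\theta+\frac2q\Big)\big(p\star|w|^q\big)^{1/q}+C .
\end{equation}
\end{corollary}

\begin{proof}
By monotonicity and \eqref{e:DSS2}, the left-hand side is at most $2\bar M(s|w|/2)$. Fix $x$ and let
$H=(p\star|w|^q)^{1/q}(x)$, which we may assume positive. By convexity, $|w|\leq H+|w|^q/(qH^{q-1})$. Hence
\eqref{e:DSS1} gives $2\bar M(s|w|/2)(x)\leq2m(sH/2)+s\chi_sH/q$. Now use Proposition~\ref{prop:sublinear} and
$s\chi_s\leq2$.
\end{proof}

We can now fix the parameters. Choose $s$ so large that Proposition~\ref{prop:sublinear} holds and that, by
Lemma~\ref{lem:S}(i),
\begin{equation}\label{e:close}
  \|S_\sigma/\chi_\sigma-(1+\sigma)\Gamma_\sigma\|_1\leq\tfrac14\qquad\text{for all }\sigma\geq s .
\end{equation}
Let $\bar\theta=(1+\theta)/2$ and $\alpha=1/32$. Then choose $q\geq64$ such that
\begin{equation}\label{e:q}
  \theta+2/q<\bar\theta,\qquad C_0\bar\theta^q\leq\tfrac12 .
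\end{equation}

\section{Regularity of the magnetisation}\label{sec:regularity}

\subsection{Statement of the estimates}

For $a\in\epsilon\Z$, let $\tau_aw(x)=w(x+ae_1)$ and $D_a=\tau_a-1$. We call $a$ \emph{dyadic} if
$a\in\{1,\frac12,\dots,\epsilon\}$. For a function $W$ on $\Lambda$ we write
\begin{equation}
  [W]=\big(\kappa\star|W|^q\big)^{1/q},
\end{equation}
where $\kappa\geq0$ is some kernel with $\int\kappa=1$. Like a constant, $\kappa$ may change from one occurrence to
the next. It may depend on $\epsilon$, $L$ and on scale parameters such as $a$, but never on $W$, $y$ or $F$.
By Jensen's inequality, $[\kappa'\star W]$, $\kappa'\star[W]$, and convex combinations of terms $[W]$ are all bounded
by $[W]$, for any probability kernel $\kappa'$.

Let $\E_y$ be the expectation over one step of the chain started from $y$, in which $\varphi\sim\avg{\cdot}_y$ and
$Y=h+s\varphi+B$.

\begin{proposition}\label{prop:step}
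For all $y$ and all dyadic $a$, pointwise on $\Lambda$,
\begin{align}
  \E_y|D_aM(Y)|^q&\leq\bar\theta^q\,[D_aM(y)]^q+C,\label{e:step1}\\
  \E_y|D_aM(Y)|^q&\leq Ca^{\alpha q}\Big(1+\sum_{b\text{ dyadic}}\pi_b\,[D_bM(y)]^q\Big),\label{e:step2}
\end{align}
where $(\pi_b)$ is a probability vector that does not depend on $y$.
\end{proposition}

\begin{corollary}\label{cor:stationary}
With $Y$ as in \eqref{e:Y}, for all $x$ and all dyadic $a$,
\begin{equation}\label{e:stat}
  \E|D_aM(Y)(x)|^q\leq Ca^{\alpha q}.
\end{equation}
Moreover, the zero-field two-point function at the original mass $\mu$ satisfies
\begin{equation}\label{e:stability}
  S_0(x)\leq S(x)+C .
\end{equation}
\end{corollary}

\subsection{Smoothing of covariances}

The bound \eqref{e:onesided} says that $u$ exceeds its local average at scale $r=\sigma^{-1/2}$ by a relative amount of
order $r$ at most. Since $u$ and its average have the same integral, they are then close in $L^1$. This gives $u$
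almost one derivative, whatever the external field.

Let $\sigma_j=4^js$ and $p_j=S_{\sigma_j}/\chi_{\sigma_j}$. Set $K_j=p_j\star\dots\star p_{J-1}$ for $j<J$, and let
$K_J$ be the unit for convolution. Telescoping gives
\begin{equation}\label{e:telescope}
  u=K_0\star u+\sum_{j<J}K_{j+1}\star(u-p_j\star u).
\end{equation}
For $0\leq j\leq J$ and $a\in\epsilon\Z\setminus\{0\}$, we claim that
\begin{equation}\label{e:K}
  \|K_j\|_2\leq C2^{3j/2},\qquad \|D_aK_j\|_1\leq C\min(1,|a|2^j).
\end{equation}
Both bounds are clear for $j=J$. For $j<J$, the first follows from $\|K_j\|_2\leq\|p_j\|_2$ and
Lemma~\ref{lem:S}(i). For the second, the lattice heat kernel satisfies
$\|D_ae^{t\Delta^\epsilon}\|_1\leq C|a|t^{-1/2}$, so that $\|(1+\sigma_j)D_a\Gamma_{\sigma_j}\|_1\leq C|a|2^j$.
By \eqref{e:close}, $\|D_aK_j\|_1\leq C|a|2^j+\frac14\|D_aK_{j+1}\|_1$, and the claim follows by iteration.

\begin{lemma}\label{lem:smooth}
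Let $F,y,u,v$ be as in Lemma~\ref{lem:onesided}(i). For all $W\geq0$ and $w\in\R^\Lambda$,
\begin{align}
  \int|D_au|\,W&\leq C|a|^{1-1/q}\int v\,[W],&&a\in\epsilon\Z,\ |a|\leq1,\label{e:R1}\\
  \Big|\int uw\Big|&\leq C\sum_{j\leq J}2^{-j(1-1/q)}\int v\,[K_j\star w],\label{e:R2}\\
  \Big|\int u\,D_aw\Big|&\leq Ca\sum_{b\geq a\text{ dyadic}}b^{-1/q}\int v\,[D_bw],&&a\text{ dyadic}.\label{e:R3}
\end{align}
The bound \eqref{e:R1} also holds for differences in the other coordinate directions.
\end{lemma}

\begin{proof}
Let $r=2^{-j}$ and $f=u-p_j\star u$. By \eqref{e:onesided} and Lemma~\ref{lem:S}(ii),
\[
  f\leq f^+:=k_{\sigma_j}\star v+Cr\,p_j\star u,\qquad 0\leq f^+\leq Cr\,\kappa\star v,
\]
for a probability kernel $\kappa$. In particular $|f|\leq2f^+-f$. Introduce the weight
\[
  \bar W=\Big(\sum_{n\geq0}(1+r)^{-n}\,p_j^{\star n}\star W^q\Big)^{1/q}.
\]
It satisfies $W\leq\bar W\leq(2/r)^{1/q}[W]$ and, by Jensen's inequality, $p_j\star\bar W\leq(1+r)\bar W$.
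Since $p_j$ is even and $0\leq u\leq k_s\star v$,
\begin{equation}\label{e:key}
  \int|u-p_j\star u|\,W\leq2\int f^+\bar W+\int u\,(p_j\star\bar W-\bar W)\leq C2^{-j(1-1/q)}\int v\,[W].
\end{equation}
Inserting \eqref{e:key} in \eqref{e:telescope} gives \eqref{e:R2}. With \eqref{e:K} it also gives \eqref{e:R1}, because
$\sum_j\min(1,|a|2^j)2^{-j(1-1/q)}\leq C|a|^{1-1/q}$.

For \eqref{e:R3}, iterate the identity $D_{2b}=D_b^2+2D_b$ to obtain, for dyadic $a\leq b_0$,
\begin{equation}\label{e:dyadic}
  \frac{D_a}{a}=\frac{D_{b_0}}{b_0}-\sum_{a\leq b<b_0\text{ dyadic}}\frac{D_b^2}{2b}.
\end{equation}
By summation by parts and \eqref{e:R1},
\begin{equation}\label{e:second}
  \frac1b\Big|\int u\,D_b^2w\Big|\leq\frac1b\int|D_{-b}u|\,|D_bw|\leq Cb^{-1/q}\int v\,[D_bw].
\end{equation}
Take $b_0=1$, and bound the remaining term using $u\leq k_s\star v$.
\end{proof}

\begin{lemma}\label{lem:perturb}
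Let $F$ be admissible with bound $\beta$, where $\|\beta\|_1\leq1$, and let $G(y)=\avg{F}_y$. Let $a$ be dyadic.

(i) Let $\zeta=\varphi-M(y_0)$, with $\varphi\sim\avg{\cdot}_{y_0}$ and $y_0$ arbitrary. Then
\[
  \E\sup_{y,\,|t|\leq s}|G(y+t\zeta)-G(y)|^q\leq C,\qquad
  \E\sup_{y,\,|t|\leq s}|G(y+tD_a\zeta)-G(y)|^q\leq Ca^{\alpha q}.
\]

(ii) Let $B,B'$ be white noises of intensity $s$. Assume that $B-B'$ is a stationary centred Gaussian field with
spectral density at most $Ca^2|\xi|^2$. Then $\E|G(z+B)-G(z+B')|^q\leq Ca^{\alpha q}$ for all $z\in\R^\Lambda$.
\end{lemma}

\begin{proof}
The gradient of $G$ at $y$ is the function $u$ of Lemma~\ref{lem:smooth}. For every $y$, we have $v\leq\beta$ and
$u\leq S\star\beta$.

(i) By \eqref{e:R2}, the second supremum is at most $C\sum_j2^{-j(1-1/q)}\int\beta\,[D_aK_j\star\zeta]$.
By \eqref{e:subG}, the $L^q$ norm of the random variable $\zeta(\psi)$ is at most
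$C(\|\psi\|_1\|S\|_2\|\psi\|_2)^{1/2}$. For $\psi$ a translate of $D_{\pm a}K_j$, \eqref{e:K} bounds this by
$C(a2^j)^{1/8}2^{3j/4}$. The sum over $j$ is then at most $Ca^{1/8}$, since $q>8$. The first bound is proved in the
same way with $K_j$ in place of $D_aK_j$.

(ii) We have $\|u\|_{5/2}\leq C$, and \eqref{e:R1} with $W=1$ gives $\|D_bu\|_1\leq C|b|^{1-1/q}$. By interpolation,
$\|D_bu\|_2\leq C|b|^{1/8}$ in each coordinate direction. Let $\Pi$ be the projection on the Fourier modes with
$|\xi|_\infty\leq N=a^{-1/4}$. Averaging over $|b|\leq1/N$ and using Plancherel's identity gives
$\|(1-\Pi)u\|_2\leq CN^{-1/8}$, uniformly in $y$.

Let $\bar G(w)=\E\,G(z+w+(1-\Pi)B)$. By Gaussian concentration, $G(z+B)-\bar G(\Pi B)$ has $L^q$ norm at most
$CN^{-1/8}$, and the same holds for $B'$. Moreover,
\[
  |\bar G(\Pi B)-\bar G(\Pi B')|\leq\int(S\star\beta)\,|\Pi(B-B')| ,
\]
and this has $L^q$ norm at most $CaN^{5/2}$. Finally, $N^{-1/8}+aN^{5/2}\leq2a^{1/32}$.
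\end{proof}

\subsection{Proof of the estimates}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The tube $\Omega$ is invariant under $\tau_a$, so $D_aM(Y)=M(\tau_aY)-M(Y)$. With $\zeta=\varphi-M(y)$,
\[
  \tau_aY-Y=(\tau_aB-B)+D_ah+sD_a\zeta+sD_aM(y).
\]
We add these four increments to $Y$ one at a time, in this order, and apply the preceding estimates to $F=\varphi_x$.
Lemma~\ref{lem:perturb}(ii), applied conditionally on $\varphi$, controls the first increment. The second is
controlled by \eqref{e:DSS1} and $|D_ah|\leq a$, and the third by Lemma~\ref{lem:perturb}(i). Together they change
$M(Y)(x)$ by a random variable of $L^q$ norm at most $Ca^\alpha$.

The fourth increment can be bounded in two ways. By Corollary~\ref{cor:contraction}, its effect is at most
$(\theta+2/q)[D_aM(y)]+C$. Since $\theta+2/q<\bar\theta$, this gives \eqref{e:step1}. By \eqref{e:R3}, its effect is
also at most $Ca\sum_{b\geq a}b^{-1/q}[D_bM(y)]$. The coefficients in this sum add up to at most $Ca^{1-1/q}$, so
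Jensen's inequality gives \eqref{e:step2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stationary}]
The law of $Y$ in \eqref{e:Y} is invariant for the chain, and $M(Y)=\E[\varphi\,|\,Y]$ has finite moments. Take
expectations in \eqref{e:step1} and maximise over $x$. This gives $\max_x\E|D_aM(Y)(x)|^q\leq C$, and then
\eqref{e:step2} gives \eqref{e:stat}.

For \eqref{e:stability}, take $\Omega=\Lambda$ and $h=0$, so that $Y=B+s\zeta+sM(y)$. The variable $M(B)(x)$ is centred
by symmetry. Its gradient is bounded in $L^2$ by $\|S\|_2$, so its moments are bounded. Adding the other two terms by
means of Lemma~\ref{lem:perturb}(i) and Corollary~\ref{cor:contraction}, we get
$\E_y|M(Y)|^q\leq\bar\theta^q[M(y)]^q+C$. Thus $\E|M(Y)(x)|^q\leq C$ at stationarity, and
\[
  S_0(x)=\E\avg{\varphi_0;\varphi_x}_Y+\E\big[M(Y)(0)\,M(Y)(x)\big]\leq S(x)+C .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

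We verify the hypotheses of Theorem~\ref{thm:criterion} for the numbers
\begin{equation}
  A_n(a)=\max_{z\in\Lambda}\E\int v_n(Y)(x)\,|D_aM(Y)(x+z)|^q\,dx,\qquad A_n=\max_{a\text{ dyadic}}A_n(a).
\end{equation}
They measure the increments of the magnetisation at the places, and on the events, where $F_n$ is sensitive to the
field. Note that $Z_n=\E\int v_n(Y)$. Since $v_0$ is deterministic, \eqref{e:stat} gives $A_0\leq CZ_0$, which is
bounded for fixed $R_0$. Below, $C_n$ denotes a constant that may also depend on $n$, $R_0$ and $R$.

\begin{lemma}\label{lem:A}
For $n\geq1$,
\begin{equation}\label{e:Arec}
  A_n\leq\tfrac12A_{n-1}+CZ_{n-1},\qquad
  \E\Big|\int u_n(Y)\,\frac{D_\epsilon M(Y)}{\epsilon}\Big|\leq C(A_{n-1}+Z_{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y^\circ$ be a copy of $Y$ that is independent of it given $\varphi$. Then $Y$ is obtained from $Y^\circ$ by one
step of the chain. For a nonnegative field $W(Y)$, the identity \eqref{e:gradFn} and the bound \eqref{e:onesided} give
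\[
  \E\int v_n(Y)W(Y)=\E\int\nabla F_n(\varphi)W(Y)=s\,\E\int u_{n-1}(Y^\circ)W(Y)
  \leq\E\int\big(sk_s\star v_{n-1}(Y^\circ)\big)\,\E_{Y^\circ}W(Y).
\]
Take for $W$ a translate of $|D_aM|^q$, and recall that $\|sk_s\|_1\leq C_0$. Then \eqref{e:step1} and \eqref{e:q}
give the first claim. In the same way, \eqref{e:step2} gives
\[
  A_n(a)\leq Ca^{\alpha q}(A_{n-1}+Z_{n-1}).
\]
By \eqref{e:R3} with $a=\epsilon$ and H\"older's inequality, the expectation in \eqref{e:Arec} is at most
\[
  C\sum_{b\text{ dyadic}}b^{-1/q}Z_n^{1-1/q}A_n(b)^{1/q}\leq C(A_{n-1}+Z_{n-1})\sum_{b\text{ dyadic}}b^{\alpha-1/q}.
\]
Here we used $Z_n\leq C_0Z_{n-1}$. The last sum is bounded because $\alpha>1/q$.
\end{proof}

The next lemma is the rigorous form of the right-hand side of \eqref{e:heur}. The field $\varphi$ is replaced by the
more regular field $M(Y)$.

\begin{lemma}\label{lem:translate}
For fixed $n$, as $\epsilon\to0$ and uniformly in $L$,
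\begin{equation}\label{e:translate}
  \frac{\E F_{n+1}(\tau_\epsilon\varphi)-\E F_{n+1}(\varphi)}{\epsilon}
  =s\,\E\int u_n(Y)\,\frac{D_\epsilon M(Y)}{\epsilon}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $G(y)=\avg{F_n}_y$ and $u=u_n$. Let $\tilde B$ be an independent copy of $B$. For $t\in[0,1]$, set
\[
  B^t=B+tD_\epsilon B+\sqrt{t(1-t)}\,D_\epsilon\tilde B,\qquad Y^t=h+s(\varphi+tD_\epsilon\varphi)+B^t .
\]
Since $|1-t+te^{ir}|^2+t(1-t)|e^{ir}-1|^2=1$, the field $B^t$ is again white noise of intensity $s$, independent of
$\varphi$. Therefore $\frac{d}{dt}\E\,G(Y^t)=s\,\E\int u(Y^t)D_\epsilon\varphi$. On the other hand,
\[
  Y^t=Y+tD_\epsilon(Y-h)+\sqrt{t(1-t)}\,D_\epsilon\tilde B
\]
is a function of $(Y,\tilde B)$, and $\E[\varphi\,|\,Y,\tilde B]=M(Y)$. The left-hand side of \eqref{e:translate} thus
equals
\begin{equation}\label{e:interp}
  s\int_0^1dt\;\E\int u(Y^t)\,\frac{D_\epsilon M(Y)}{\epsilon}.
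\end{equation}
It remains to replace $Y^t$ by $Y$. We first show that
\begin{equation}\label{e:ucont}
  \E\|u(Y^t)-u(Y)\|_1\to0\qquad\text{as $\epsilon\to0$, uniformly in $t$ and $L$.}
\end{equation}

With $Y^\circ$ as in the previous proof and $\zeta=\varphi-M(Y^\circ)$,
\[
  Y^t-Y=(B^t-B)+stD_\epsilon\zeta+stD_\epsilon M(Y^\circ).
\]
Lemma~\ref{lem:perturb} controls the first two increments. The third is controlled by $u\leq S\star\beta_n$ and
\eqref{e:stat}. Hence, for every deterministic $z\in\R^\Lambda$,
\begin{equation}\label{e:Gcont}
  \E|G(Y^t+z)-G(Y+z)|\leq C_n\epsilon^\alpha .
\end{equation}
Let $\psi$ be the normalised indicator of a lattice cube of dyadic side $\ell$, and let $\psi_x=\psi(x-\cdot)$.
By \eqref{e:R1}, $\|u(y)-\psi\star u(y)\|_1\leq C_n\ell^{1/2}$ for all $y$. The quantity $(\psi\star u(y))(x)$ is the
derivative of $G$ in the direction $\psi_x$. The second derivative in this direction is the joint cumulant of
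$F_n,\varphi(\psi_x),\varphi(\psi_x)$. By \eqref{e:subG} and \eqref{e:adm}, it is bounded by a constant $C_{n,\ell}$.
Compare the first derivative with a difference quotient of step $\epsilon^{\alpha/2}$, and use \eqref{e:Gcont}.
This gives
\[
  \E|(\psi\star u(Y^t))(x)-(\psi\star u(Y))(x)|\leq C_{n,\ell}\,\epsilon^{\alpha/2}\qquad\text{for all }x .
\]
Integrate this over a large box. Outside the box, use that $0\leq u\leq S\star\beta_n$ and that $S\star\beta_n$ is
tight. Letting $\epsilon\to0$, and then letting the box grow and $\ell\to0$, proves \eqref{e:ucont}.

Now expand $\epsilon^{-1}D_\epsilon M(Y)$ by \eqref{e:dyadic}, with $b_0$ fixed. By \eqref{e:second}, $v\leq\beta_n$
and \eqref{e:stat}, the terms with $b<b_0$ contribute at most $C_nb_0^{\alpha-1/q}$, whether they are paired with
$u(Y^t)$ or with $u(Y)$. For the remaining term $\Xi=b_0^{-1}D_{b_0}M(Y)$, the Cauchy--Schwarz inequality gives
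\[
  \E\int|u(Y^t)-u(Y)|\,|\Xi|\leq\big(\E\|u(Y^t)-u(Y)\|_1\big)^{1/2}\Big(\int(S\star\beta_n)\,\E\,\Xi^2\Big)^{1/2}.
\]
This tends to $0$ by \eqref{e:ucont} and \eqref{e:stat}. Letting $b_0\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
The law of $\tau_\epsilon\varphi$ is $\avg{\cdot}_{0,\tau_\epsilon h}$. Let $\Lambda'=\{x\in\Lambda:|x_1|>L/8\}$.
For $L\geq8R$, assumption \eqref{e:h} implies that, on $\Omega$,
\[
  \tau_\epsilon h\geq h+\epsilon g\one_{Q_R}-\epsilon\one_{\Lambda'} .
\]
This is the only place where the lower bound on the gradient is used. Since $F_{n+1}$ is admissible with bound
$\beta_{n+1}$, the FKG inequality and \eqref{e:DSS1} give
\[
  \E F_{n+1}(\tau_\epsilon\varphi)\geq\avg{F_{n+1}}_{0,h+\epsilon g\one_{Q_R}}-\epsilon\,r_n(\epsilon,L),\qquad
  r_n(\epsilon,L)=\avg{\varphi(\beta_{n+1})\varphi(\one_{\Lambda'})}_{0,0}.
\]
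For fixed $\epsilon$ and $U$, the zero-field measure on the tube is one-dimensional. Its transfer operator is
Hilbert--Schmidt with a strictly positive kernel, and $a^\epsilon$ is bounded in $L$. Hence
$\avg{\varphi_x\varphi_z}_{0,0}$ decays exponentially in $|x_1-z_1|$, uniformly in $L$. As $\beta_{n+1}$ is tight,
$r_n(\epsilon,L)\to0$ when $L\to\infty$.

By \eqref{e:subG}, \eqref{e:adm} and \eqref{e:stability}, the joint cumulant of
$F_{n+1},\varphi(\one_{Q_R}),\varphi(\one_{Q_R})$ under $\avg{\cdot}_{0,y}$ is bounded by $C_n$, for every $y$.
Taylor's formula therefore gives
\[
  g\,\cov\big(F_{n+1},\varphi(\one_{Q_R})\big)
  \leq\frac{\E F_{n+1}(\tau_\epsilon\varphi)-\E F_{n+1}(\varphi)}{\epsilon}+C_n\epsilon+r_n(\epsilon,L).
\]

Let $F$ be a cylinder function. After multiplying it by a constant, we may assume that $|\nabla F|\leq\one_{Q_{R_0}}$
for some $R_0$. Choose $\epsilon_i\to0$ and $L_i\to\infty$ along which the double upper limit in \eqref{e:main} is
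attained. We may take $L_i$ so large that $r_n(\epsilon_i,L_i)\leq1/i$ for all $n\leq i$. Along this sequence,
Lemmas~\ref{lem:A} and~\ref{lem:translate} and the last display give \eqref{e:critA} and \eqref{e:critB}, with a
constant $C_1$ that depends only on $d,\lambda,\mu$. Theorem~\ref{thm:criterion} now gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Identify $\varphi$ with the distribution $\epsilon^d\sum_x\varphi_x\delta_x$, where $x$ runs over $(-L/2,L/2]^d$.
By \eqref{e:DSS1} and \eqref{e:stability},
\[
  \var(\varphi(\psi))\leq C\big(\|\psi\|_1^2+\|\psi\|_2^2\big).
\]
The field $h_L$ is odd in $x_1$, so $\E\varphi_x=0$ when $x_1=0$. Since $\E\varphi=\E M(Y)$, the bound \eqref{e:stat}
gives $|D_a\E\varphi|\leq Ca^\alpha$ for dyadic $a$. Expanding $x_1$ in binary, we obtain
$|\E\varphi_x|\leq C(1+|x_1|)$. Thus $\E\varphi(\psi)^2$ is bounded by the square of a fixed Schwartz seminorm of
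$\psi$, uniformly in $\epsilon,L,U$. This implies tightness in $\mathcal S'(\R^d)$.

For a cylinder function, $F$ and $\|\nabla F\|_2^2$ are bounded continuous functions of finitely many variables
$\varphi(\psi_i)$, and the lattice inner products $(\psi_i,\psi_j)$ converge. Hence \eqref{e:main} passes to every limit
point and gives \eqref{e:main2}, with a constant that does not depend on $U$.
\end{proof}

\appendix
\section{Bounds on the massive two-point function}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
(i) Write $E_\sigma=S_\sigma-\Gamma_\sigma$. We use \cite[Section~4]{BD} with $m^2=1$ and $t=1/\sigma$. Lemma~4.5(i)
there states that $\|E_\sigma\|_1+\|E_\sigma\|_\infty\leq C$ for large $\sigma$. The $L^1$ estimates in the proof of
Lemma~4.6 there, which lead to Proposition~4.1, then read
$\|E_\sigma\|_1\leq o(1)(\|E_\sigma\|_1+\sigma^{-1})$ as $\sigma\to\infty$, uniformly in $\epsilon$ and $L$.
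Thus $\sigma\|E_\sigma\|_1\to0$. The remaining bounds follow by interpolation and from the Fourier estimates
$\|\Gamma_\sigma\|_2^2\leq C\sigma^{-1/2}$ and $\|\Gamma_\sigma\|_{5/2}\leq C$.

(ii) The upper skeleton inequality for the two-point function (\cite{BFS2}, or \cite[Proposition~4.3]{BD}) is
\[
  S_\sigma-\Gamma_\sigma\leq-\big(3\lambda S_\sigma(0)+a^\epsilon+\mu-1\big)\,\Gamma_\sigma\star S_\sigma
  +6\lambda^2\,\Gamma_\sigma\star S_\sigma^3\star S_\sigma .
\]
Integrate it over $\Lambda$ and insert \eqref{e:counter}:
\[
  (1+\sigma)\chi_\sigma-1\leq\chi_\sigma\Big[3\lambda\big(\Gamma_0(0)-S_\sigma(0)\big)
  +6\lambda^2\big(\|S_\sigma\|_3^3-\|\Gamma_0\|_3^3\big)+1-\mu\Big].
\]
We have $\Gamma_0(0)-\Gamma_\sigma(0)\leq C\eta_\sigma$ and $\Gamma_\sigma\leq\Gamma_0$. By (i),
\[
  \|S_\sigma^3-\Gamma_\sigma^3\|_1\leq2\|E_\sigma\|_\infty\big(\|S_\sigma\|_2^2+\|\Gamma_\sigma\|_2^2\big)\leq C .
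\]
The bracket is therefore at most $C\eta_\sigma$, which proves the first claim. The second follows because
$\eta_\sigma/\sigma^2$ is integrable at infinity.

(iii) At fixed $\epsilon$ and $L$, the Fourier transform satisfies $\hat S_\sigma(\xi)=\sigma^{-1}+O(\sigma^{-2})$ as
$\sigma\to\infty$. Hence $k_t$ exists, and (ii) bounds its mass. Let
\[
  \Theta_\sigma(\xi)=\chi_\sigma-\hat S_\sigma(\xi)=\int\big(1-\cos(\xi\cdot x)\big)S_\sigma(x)\,dx .
\]
The Lebowitz inequality gives $-\partial_\sigma S_\sigma\leq S_\sigma\star S_\sigma$, and so
$-\partial_\sigma\Theta_\sigma\leq\chi_\sigma^2-\hat S_\sigma^2\leq2\chi_\sigma\Theta_\sigma$. By (ii),
$t^2\Theta_t\leq C_0^2\sigma^2\Theta_\sigma$. At fixed $\epsilon$ and $L$, and for $x\neq0$, the large mass expansion gives
$S_\sigma(x)=\sigma^{-2}\epsilon^{-d-2}\one_{|x|=\epsilon}+O(\sigma^{-3})$. Thus
$\limsup_{\sigma\to\infty}\sigma^2\Theta_\sigma(\xi)\leq|\xi|^2$, and
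\[
  \Theta_t(\xi)\leq\frac{C_0^2|\xi|^2}{t^2},\qquad
  \frac{\hat k_t(\xi)}{\hat k_t(0)}=\exp\Big[-\int_t^\infty\Theta_r(\xi)\,dr\Big]\geq1-\frac{C_0^2|\xi|^2}{t}.
\]
Averaging these bounds over $|\xi|\leq C/R$ shows that $S_t$ and $k_t$ have mass at most $C/R^2$ outside $Q_R$.
\end{proof}

\end{document}
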